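# A short proof of the band-wise dispersive estimate for the Kronig–Penney model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaminaga and Mine proved that the Kronig–Penney propagator, restricted to the $n$-th band, has $L^1\to L^\infty$ norm $O(\langle t\rangle^{-1/2}+n^{-1/9}\langle t\rangle^{-1/3})$ for large $n$. We give a short proof that uses no series expansions. It rests on one quantity, the density of the Bloch wave at a lattice point, which is monotone along the band and satisfies a Riccati equation. We also show that the bound is sharp, up to a constant factor, for every $t$ and every large $n$.

## 1. Introduction

Fix $V\in\mathbb R\setminus\{0\}$ and let
$$H=-\frac{d^2}{dx^2}+V\sum_{j\in\mathbb Z}\delta(x-j)\qquad\text{on }L^2(\mathbb R).$$
That is, $H=-d^2/dx^2$ on the functions $u\in H^1(\mathbb R)\cap H^2(\mathbb R\setminus\mathbb Z)$ with $\partial_xu(j+)-\partial_xu(j-)=Vu(j)$ for all $j\in\mathbb Z$. Let $P_n$ be the spectral projection onto the $n$-th band, and put
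$$N_n(t)=\|P_ne^{-itH}\|_{L^1\to L^\infty},\qquad \langle t\rangle=\sqrt{1+t^2}.$$

The following is the main theorem of [6].

**Theorem 1 (Kaminaga–Mine).** *There are $C$ and $n_0$, depending only on $V$, such that*
$$N_n(t)\le C\big(\langle t\rangle^{-1/2}+n^{-1/9}\langle t\rangle^{-1/3}\big)\qquad(n\ge n_0,\ t\in\mathbb R).$$

### Previous work

For periodic Schrödinger operators on the line, $t^{-1/3}$ decay was proved by Firsova [5] for finite-band potentials and by Cuccagna [2] for smooth potentials. Cuccagna's proof uses Korotyaev's analysis of the quasimomentum (see [7]) and the rapid decay of the gap lengths, which fails for $H$. Damanik, Fillman and Young [3] treat discrete periodic operators, which have finitely many bands. Duboscq, Durand-Simonnet and Le Coz [4] treat infinitely many delta potentials with decaying strengths. None of these results contains Theorem 1.

To our knowledge, the only proof of Theorem 1 is the original one. It writes the kernel as an oscillatory integral and applies van der Corput's lemma. The difficulty is to control the phase and the amplitude uniformly in $n$. In [6, §3] this takes seven propositions and a lemma, which provide:

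- asymptotics of the band edges and of the critical points of the discriminant;
- a sixth-order Taylor expansion of the discriminant, and Puiseux expansions of its inverse and of the band function near the edges;
- a separate expansion in the middle of the band;
- the location of the inflection points;
- derivative bounds for the amplitude on five regions.

### What is new

We keep the standard frame of Bloch expansion and van der Corput's lemma, as in [2, 3, 6], and replace everything in this list.

Let $u_\theta$ be the normalized Bloch wave, $\lambda(\theta)$ the band function, and $s=1-|u_\theta(0)|^2$. We observe that $(\lambda')^2$ and $ds/d\lambda$ are explicit quadratic polynomials in $s$, and that $s$ is monotone. It follows that $\lambda''$ is a cubic in $s$, with main part $2-4\lambda s^3/V$. The bounds on the phase can be read off from this cubic, and the bound on the amplitude follows from monotonicity. The same formulas cover the whole band and both signs of $V$.

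The proof is in Section 3. It uses only the two textbook facts stated in Section 2, both of which the original proof also uses.

The method also gives a matching lower bound. Optimality of the exponent $1/3$ for fixed $n$ is noted in [6]. The following uniform statement, which shows that $n^{-1/9}$ is optimal too, appears to be new. It is proved in Section 4 and is not needed for Theorem 1.

**Theorem 2.** *There are $C$ and $n_0$, depending only on $V$, such that*
$$N_n(t)\ge C^{-1}\big(\langle t\rangle^{-1/2}+n^{-1/9}\langle t\rangle^{-1/3}\big)\qquad(n\ge n_0,\ t\in\mathbb R).$$

**Notation.** Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $V$, and $n\ge2$ is large in terms of $V$. A prime denotes $d/d\theta$. We put
$$v=V/2,\qquad c=v^2+2v\ge-1,\qquad B=\big((n-1)\pi,\,n\pi\big).$$

## 2. Two textbook facts

**Bloch expansion** ([1, §III.2.3]; see also [8, §XIII.16]). For $\theta\in B$, the $n$-th eigenvalue of $H$ under the condition $u(x+1)=e^{i\theta}u(x)$ is simple and depends smoothly on $\theta$. It equals $\lambda=k^2$, where $k=k(\theta)\in B$ solves the Kronig–Penney relation
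$$\cos\theta=\cos k+v\,\frac{\sin k}{k}.\tag{1}$$
If $u_\theta$ is a corresponding eigenfunction, normalized in $L^2(0,1)$, then $P_ne^{-itH}$ has the kernel
$$K_t(x,y)=\frac1\pi\int_Be^{-it\lambda(\theta)}\operatorname{Re}\big(u_\theta(x)\overline{u_\theta(y)}\big)\,d\theta.\tag{2}$$
Here the halves $B$ and $-B$ of the circle $\mathbb R/2\pi\mathbb Z$ have been combined using $u_{-\theta}=\overline{u_\theta}$. The norm $N_n(t)$ is the essential supremum of $|K_t|$.

**Van der Corput's lemma** ([9, p. 334]). For a smooth function $a$ on a bounded interval $J$, let
$$\|a\|_{BV}=\sup_J|a|+\int_J|a'|.$$
If $m\in\{2,3\}$ and $\phi$ is real and smooth with $|\phi^{(m)}|\ge\mu>0$ on $J$, then
$$\Big|\int_Je^{i\phi}a\,d\theta\Big|\le C\mu^{-1/m}\|a\|_{BV},\tag{3}$$
where $C$ is an absolute constant.

## 3. Proof of Theorem 1

### Step 1. Exact identities

Put
$$g=\frac1{k^2}-\frac{\cot k}{k},\qquad \eta=\frac{\sin\theta}{\sin k}>0,$$
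and consider, for $0\le x\le1$,
$$\psi(x)=\frac{\sin k(1-x)+e^{i\theta}\sin kx}{\sin k}.$$
We have $\psi(0)=1$, $\psi(1)=e^{i\theta}$ and, by (1),
$$\partial_x\psi(0)-e^{-i\theta}\partial_x\psi(1)=\frac{2k(\cos\theta-\cos k)}{\sin k}=V.$$
So $\psi$ is a multiple of $u_\theta$. Direct integration and (1) give
$$\sin^2k\int_0^1|\psi|^2dx=1-\frac{\sin k\cos k}{k}+\cos\theta\Big(\frac{\sin k}{k}-\cos k\Big)=(1+vg)\sin^2k.$$
In particular $1+vg>0$. Define
$$r=\frac1{1+vg}>0,\qquad s=1-r=vgr.$$
We may take $u_\theta=\sqrt r\,\psi$ on $[0,1]$, so that $r=|u_\theta(0)|^2$. Expanding $\sin k(1-x)$ and using (1) again,
$$u_\theta(x)=\sqrt r\,(p_x+i\eta q_x),\qquad p_x=\cos kx+\frac vk\sin kx,\qquad q_x=\sin kx.\tag{4}$$

Differentiating (1) gives $\sin\theta=(1+vg)\,k'\sin k$. Squaring (1) gives $\eta^2=1+2vg-c/\lambda$. Therefore
$$k'=r\eta>0,\qquad r\eta^2=2-\Big(1+\frac c\lambda\Big)r.\tag{5}$$
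Since $c\ge-1$ and $\lambda>\pi^2$, the second identity forces $r<3$, and hence $|s|<2$. Since $(\lambda'/2)^2=(kk')^2=\lambda r\cdot r\eta^2$, we obtain the first key identity:
$$\boxed{\ (\lambda'/2)^2=\lambda(1-s^2)-cr^2.\ }\tag{6}$$

Because $\lambda'>0$, we may use $\lambda$ as the variable on $B$. Write a dot for $d/d\lambda$. From the definition of $g$,
$$2\lambda\dot g=1+\cot^2k+\frac{\cot k}{k}-\frac2{k^2}=1-3g+\lambda g^2.$$
The last quadratic is positive because $4\lambda>9$. As $\dot s=vr^2\dot g$, it follows that **$s/v$ is increasing on $B$**. We also obtain the second key identity:
$$\boxed{\ \dot s=\frac{s^2}{2v}+\frac{Q}{2\lambda},\qquad Q=vr^2-3rs.\ }\tag{7}$$

### Step 2. The phase

The $\lambda$-derivative of $(\lambda'/2)^2$ is $\lambda''/2$. So (6) and (7) give
$$\frac{\lambda''}2=1-s^2-2\lambda s\dot s+2cr\dot s=1-\frac{\lambda s^3}{v}+R,\tag{8}$$
where $R=-s^2-sQ+cr(s^2/v+Q/\lambda)$.

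Since $r=1-s$, the remainder $R$ is a polynomial in the bounded quantities $s$ and $1/\lambda$. It has no constant term, and its coefficients depend only on $v$. Hence
$$R=O(|s|+\lambda^{-1}),\qquad \dot R=O(|\dot s|+\lambda^{-2})=O(s^2+\lambda^{-1}).$$
Differentiating (8) and using (7) once more,
$$\lambda'''=-\lambda'\Big(\frac{3\lambda s^4}{v^2}+O(s^2+\lambda^{-1})\Big).\tag{9}$$

Now rescale by setting $\sigma=(n^2\pi^2/v)^{1/3}s$, with the real cube root. This is a positive constant multiple of $s/v$, so it is increasing. Therefore
$$J_1=\{\sigma\le\tfrac12\},\qquad J_2=\{\tfrac12<\sigma<2\},\qquad J_3=\{\sigma\ge2\}$$
are consecutive intervals, possibly empty, that partition $B$. We claim that for large $n$,
$$\lambda''\ge1\ \text{ on }J_1,\qquad -\lambda'''\asymp n^{1/3}\ \text{ on }J_2,\qquad \lambda''\le-1\ \text{ on }J_3.\tag{10}$$

Indeed, $\lambda=n^2\pi^2(1+O(1/n))$ and $|s|\asymp n^{-2/3}|\sigma|$, so (8) reads
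$$\lambda''/2=1-\sigma^3+O\big(n^{-2/3}(1+|\sigma|^3)\big).$$
On $J_1\cup J_3$ we have $|1-\sigma^3|\ge\frac79(1+|\sigma|^3)$. This gives the first and third claims.

On $J_2$ we have $|s|\asymp n^{-2/3}$, so $\lambda'\asymp n$ by (6). In (9), the term $\lambda s^4\asymp n^{-2/3}$ then dominates the error $O(n^{-4/3})$. This gives the second claim.

### Step 3. The amplitude

For $x,y\in[0,1]$, formula (4) gives
$$a(\theta):=u_\theta(x)\overline{u_\theta(y)}=r\,p_xp_y+r\eta^2\,q_xq_y+i\,r\eta\,(q_xp_y-p_xq_y).$$
We claim that $\|a\|_{BV}\lesssim1$ on $B$. The $BV$ norm is submultiplicative, so it suffices to bound each factor.

- The functions $p_x$, $q_x$ and $1/\lambda$ are bounded and have bounded $k$-derivatives. Since $k$ moves monotonically in an interval of length $\pi$, their norms are $O(1)$.
- The function $r$ is monotone and bounded, so $\|r\|_{BV}\lesssim1$. By (5), also $\|r\eta^2\|_{BV}\lesssim1$.
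- By (10), $\lambda''$ is positive on $J_1$, decreasing on $J_2$ and negative on $J_3$, so it changes sign at most once. Thus $\|\lambda'\|_{BV}\le3\sup\lambda'\lesssim n$, by (6). Since $r\eta=\lambda'/(2k)$ and $\|1/k\|_{BV}\lesssim1/n$, we get $\|r\eta\|_{BV}\lesssim1$.

### Step 4. Conclusion

For $x,y\in[0,1]$ and $j,l\in\mathbb Z$, formula (2) becomes
$$K_t(x+j,y+l)=\frac1{2\pi}\int_Be^{-it\lambda}\big(e^{i(j-l)\theta}a+e^{-i(j-l)\theta}\,\overline a\big)\,d\theta.$$
By Step 3 this is $O(1)$, which settles the case $|t|\le1$.

For $|t|\ge1$, apply (3) to the phases $\phi=-t\lambda\pm(j-l)\theta$, with $m=2$ on $J_1$ and $J_3$, and with $m=3$ on $J_2$. By (10) and Step 3,
$$|K_t(x+j,y+l)|\lesssim|t|^{-1/2}+\big(n^{1/3}|t|\big)^{-1/3}.$$
This proves Theorem 1. ∎

## 4. Sharpness: proof of Theorem 2

We use a standard wave-packet test.

**Lemma.** *Let $W\subset B$ be a compact interval of length $h\in(0,1]$ on which $r\ge\frac12$ and $|t\lambda''|\lesssim h^{-2}$. Then $N_n(t)\gtrsim h$.*

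*Proof.* The kernel (2) is continuous by dominated convergence, so $|K_t(j,0)|\le N_n(t)$ for every $j\in\mathbb Z$. Moreover,
$$K_t(j,0)=\frac1\pi\int_Bre^{-it\lambda}\cos j\theta\,d\theta$$
is the $j$-th Fourier coefficient of the even $2\pi$-periodic extension of $re^{-it\lambda}$.

Let $\chi$ be the symmetric tent function of height $1$ with support $W$. Regard $f=\chi e^{-it\lambda}$ as a function on $\mathbb R/2\pi\mathbb Z$ that vanishes off $W$. Parseval's identity gives
$$\frac h{8\pi}\le\frac1{2\pi}\int_Wre^{-it\lambda}\,\overline f\,d\theta\le N_n(t)\sum_j|\hat f(j)|.$$

It remains to show that the last sum is $O(1)$. Let $\xi$ be the value of $t\lambda'$ at some point of $W$. Then $|t\lambda'-\xi|\lesssim1/h$ on $W$, so $|f'+i\xi f|\lesssim1/h$ almost everywhere. By Cauchy–Schwarz and Parseval,
$$\Big(\sum_j|\hat f(j)|\Big)^2\le\Big(\sum_j\frac1{1+h^2(j+\xi)^2}\Big)\cdot\frac1{2\pi}\int_W\big(|f|^2+h^2|f'+i\xi f|^2\big)\,d\theta\lesssim h^{-1}\cdot h=1.$$
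This proves the lemma. ∎

To prove Theorem 2, it suffices to bound $N_n(t)$ below by a constant times the larger of $\langle t\rangle^{-1/2}$ and $n^{-1/9}\langle t\rangle^{-1/3}$. The two are equal when $\langle t\rangle=n^{2/3}$.

**Case $\langle t\rangle\le n^{2/3}$.** Take $W$ centred at the midpoint of $B$, with $h=\langle t\rangle^{-1/2}$. On $W$ we have $|\cos\theta|\le\frac12$, so $|\cos k|\le\frac34$ for large $n$, by (1). Thus $g$ and $s$ are $O(1/n)$. Hence $r\ge\frac12$, and $\lambda''=O(1)$ by (8). The lemma gives $N_n(t)\gtrsim\langle t\rangle^{-1/2}$.

**Case $\langle t\rangle\ge n^{2/3}$.** We first check that $\lambda'\to0$ at each end of $B$. The monotone function $k$ has a limit there. If $\sin k\to0$, then $|g|\to\infty$, so $r\to0$ and $(k')^2\le2r\to0$ by (5). Otherwise $\eta\to0$, and again $k'=r\eta\to0$.

By Rolle's theorem, $\lambda''(\theta_0)=0$ for some $\theta_0\in B$, and $\theta_0\in J_2$ by (10). Since $\lambda'\asymp n$ on $J_2$, the left endpoint of $J_2$ is not an endpoint of $B$. It therefore belongs to $J_1$, where $\lambda''\ge1$. As $|\lambda'''|\lesssim n^{1/3}$ on $J_2$, its distance from $\theta_0$ exceeds $\varepsilon n^{-1/3}$, for some $\varepsilon\in(0,1]$ depending only on $V$.

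Take
$$h=\varepsilon n^{-1/9}\langle t\rangle^{-1/3}\le\varepsilon n^{-1/3},\qquad W=[\theta_0-h,\theta_0]\subset J_2.$$
On $W$ we have $r=1+O(n^{-2/3})\ge\frac12$ and $|t\lambda''|\lesssim|t|\,n^{1/3}h\le h^{-2}$. The lemma gives $N_n(t)\gtrsim n^{-1/9}\langle t\rangle^{-1/3}$. This proves Theorem 2. ∎
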